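\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\injdim}{inj.dim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Injective dimension via filtrations]{Injective dimension of $F$-finite $F$-modules and finitely generated $D$-modules via filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W.~Zhang's theorem that $\injdim_R(M)=\dim\Supp_R(M)$ when $M$ is an $F$-finite $F$-module over a regular algebra of finite type over an infinite field of characteristic $p>0$, or a holonomic $D$-module over a polynomial ring in characteristic $0$. The proof is a depth computation at a general point of the support. It applies to every regular Jacobson ring of characteristic $p$, and in characteristic $0$ it needs only finite generation in place of holonomicity.
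\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a noetherian regular ring containing a field. In characteristic $p>0$, Huneke and Sharp \cite{HS} showed that the local cohomology modules $M=H^i_J(R)$ satisfy $\injdim_R(M)\leq\dim\Supp_R(M)$. Lyubeznik established this upper bound for all $F_R$-modules \cite{Lyu97}, and for all $D$-modules over power series rings in characteristic $0$ \cite{Lyu93}.

Puthenpurakal \cite{Put} found that equality holds for local cohomology modules of polynomial rings in characteristic $0$. Zhang \cite{Zha} extended this to holonomic $D$-modules over such rings, and to $F_R$-finite $F_R$-modules when $R$ is of finite type over an infinite field of characteristic $p$. Dorreh \cite{Dor} and Switala and Zhang \cite{SZ} obtained the lower bound $\dim\Supp_R(M)-1$ in settings where equality can fail, and Islam \cite{Isl} proved equality for local cohomology modules of regular affine domains in characteristic $0$. This note gives a simpler proof of both main results of \cite{Zha}, in the following stronger form.

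\begin{theorem}[Theorems \ref{thm:F} and \ref{thm:D}]\label{thm:main}
Let $M\neq0$, and suppose that one of the following holds.
\begin{enumerate}
\item $R$ is a noetherian regular Jacobson ring of characteristic $p>0$ (for instance, a regular algebra of finite type over any field of characteristic $p$), and $M$ is an $F_R$-finite $F_R$-module.
\item $R=k[x_1,\dots,x_n]$ with $k$ a field of characteristic $0$, and $M$ is a finitely generated $D(R,k)$-module (for instance, a holonomic one).
\end{enumerate}
Then
\[
\injdim_R(M)=\dim\Supp_R(M).
\]
If this common value $t$ is finite, the Bass number $\mu^t(\fp,M)$ vanishes at every non-maximal prime $\fp$.
\end{theorem}

The arguments of \cite{Zha,SZ,Isl} analyze the last term of a minimal injective resolution of $M$. They extract an injective hull $E(R/\fp)$ from $H^t_{\fp}(M)$ and show that it is too large to be $F$-finite or holonomic. In \cite{Zha} this takes the Hartshorne--Lichtenbaum theorem, the finiteness of associated primes, and the stability of both classes of modules under subquotients and local cohomology. The equality is then reached by an induction through Noether normalization, for which holonomicity must be shown to survive the passage from $k$ to $k(x_n)$.

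Our proof uses none of these steps. We write $M$ as an increasing union of finitely generated submodules $M_i$ whose successive quotients come, up to Frobenius pullback, from a finite list. At a general closed point $\fq$ of an $s$-dimensional component of the support, all these quotients have depth at least $s$. A nonzero class in $\Ext^s_R(R/\fq,M_i)$ therefore survives in $\Ext^s_R(R/\fq,M)$, and so $\injdim_R(M)\geq s$. The statement on Bass numbers is an immediate consequence of the equality. The only theorem on $F$-modules or $D$-modules that we quote is Lyubeznik's upper bound, on which the earlier proofs also rely.

Both filtrations have familiar origins. In characteristic $p$ we use Lyubeznik's filtration by Frobenius pullbacks of a root \cite[\S2]{Lyu97}. In characteristic $0$ we use leading coefficients and Dickson's lemma, as in proofs of generic freeness; see \cite[\S2.6]{Dix}, and \cite{CS} for applications of generic freeness to local cohomology. Filtrations with finitely many distinct factors are studied in a commutative setting in \cite{HC}. What we add is their use to bound injective dimension from below (Proposition \ref{prop:key}).

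\section{Preliminaries on $F_R$-modules, $D$-modules and filtrations}

Throughout, $R$ is a commutative noetherian regular ring. For an $R$-module $M$, we write $\dim\Supp_R(M)$ for the supremum of the lengths of chains of primes in its support. The zero module has support of dimension $-\infty$, projective dimension $-\infty$ and depth $\infty$. The Bass numbers
\[
\mu^i(\fq,M)=\dim_{\kappa(\fq)}\Ext^i_{R_\fq}(\kappa(\fq),M_\fq)
\]
count the copies of $E(R/\fq)$ in a minimal injective resolution of $M$ \cite[\S18]{Mat}. Thus $\injdim_R(M)$ is the supremum of those $i$ for which some $\mu^i(\fq,M)$ is nonzero. We first record Lyubeznik's upper bound in the local form
\begin{equation}\label{eq:U}
\mu^i(\fq,M)=0\quad\text{for all primes $\fq$ and all } i>\dim\Supp_{R_\fq}(M_\fq).\tag{U}
\end{equation}

\subsection{$F_R$-modules}
Suppose $R$ has characteristic $p>0$, and let $F=F_R$ be base change along the Frobenius endomorphism of $R$. This functor preserves free modules and commutes with localization and direct limits. It is exact because $R$ is regular \cite{Kun}.

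Following \cite{Lyu97}, an \emph{$F_R$-module} is an $R$-module $M$ together with an isomorphism $\theta\colon M\to F(M)$. It is \emph{$F_R$-finite} if
\begin{equation}\label{eq:limit}
M=\varinjlim\bigl(N\xrightarrow{\ \beta\ }F(N)\xrightarrow{F(\beta)}F^2(N)\longrightarrow\cdots\bigr)
\end{equation}
for a finitely generated $R$-module $N$ and an $R$-linear map $\beta$, with $\theta$ given by shifting the system. In terms of the canonical maps $\iota_e\colon F^e(N)\to M$, the last condition says that $\theta\circ\iota_{e+1}=F(\iota_e)$ for all $e\geq0$.

\begin{theorem}[{\cite[Theorem 1.4]{Lyu97}}]\label{thm:LyuF}
Every $F_R$-module $M$ has $\injdim_R(M)\leq\dim\Supp_R(M)$.
\end{theorem}

Since $M_\fq$ is an $F_{R_\fq}$-module, it follows that every $F_R$-module satisfies \eqref{eq:U}.

\subsection{$D$-modules}
Let $k$ be a field of characteristic $0$, and let $R$ be $k[x_1,\dots,x_n]$ or $k[[x_1,\dots,x_n]]$. The ring $D(R,k)$ of $k$-linear differential operators is a free left $R$-module on the monomials $\partial^\alpha$, $\alpha\in\mathbb N^n$, in the operators $\partial_j=\partial/\partial x_j$. A left $D(R,k)$-module is the same as an $R$-module with commuting $k$-linear operators $\partial_1,\dots,\partial_n$ that obey the Leibniz rule $\partial_j(az)=\partial_j(a)z+a\,\partial_jz$. Holonomic modules are finitely generated by definition, and we need nothing else about them.

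\begin{theorem}[{\cite[Theorem 2.4(b)]{Lyu93}}]\label{thm:LyuD}
If $K$ is a field of characteristic $0$ and $S=K[[y_1,\dots,y_h]]$, then every $D(S,K)$-module $L$ has $\injdim_S(L)\leq\dim\Supp_S(L)$.
\end{theorem}

The passage to polynomial rings is a standard completion argument (compare \cite[\S3]{SZ}), which we spell out.

\begin{corollary}\label{cor:upperD}
If $R=k[x_1,\dots,x_n]$, then every $D(R,k)$-module $M$ satisfies \eqref{eq:U}.
\end{corollary}

\begin{proof}
Let $h=\hgt\fq$ and $K=\kappa(\fq)$, and let $a_j\in K$ be the image of $x_j$. Number the variables so that $a_{h+1},\dots,a_n$ is a transcendence basis of $K$ over $k$. The composite
\[
R\longrightarrow k(x_{h+1},\dots,x_n)[x_1,\dots,x_h]\longrightarrow K[x_1,\dots,x_h]\longrightarrow S:=K[[x_1-a_1,\dots,x_h-a_h]]
\]
induces a flat local map $R_\fq\to S$ between rings of dimension $h$. Base change along such a map preserves the dimension of finitely generated modules \cite[Theorem A.11]{BH}. Taking unions, we see that $L=S\otimes_RM$ has $\dim\Supp_S(L)=\dim\Supp_{R_\fq}(M_\fq)$. The formulas $\partial_j(g\otimes z)=\partial_j(g)\otimes z+g\otimes\partial_jz$, for $j\leq h$, make $L$ a $D(S,K)$-module. By Theorem \ref{thm:LyuD},
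\[
S\otimes_{R_\fq}\Ext^i_{R_\fq}(\kappa(\fq),M_\fq)\cong\Ext^i_S(S/\fq S,L)=0
\]
for $i>\dim\Supp_{R_\fq}(M_\fq)$. As $S$ is faithfully flat over $R_\fq$, this gives \eqref{eq:U}.
\end{proof}

\subsection{Jacobson rings}
A ring is \emph{Jacobson} if each of its primes is an intersection of maximal ideals. Algebras of finite type over a field have this property. For them, the standard lemma below reduces to the fact that inverting a nonzero element of an affine domain does not change its dimension.

\begin{lemma}\label{lem:chain}
Let $\fp_0\subsetneq\dots\subsetneq\fp_s$ be primes of $R$ with $s\geq1$, and let $f\in R\setminus\fp_0$. There is a chain of primes $\fp_0=\fq_0\subsetneq\dots\subsetneq\fq_s$ with $f\notin\fq_{s-1}$. If $R$ is Jacobson, it can be chosen with $f\notin\fq_s$.
\end{lemma}

\begin{proof}
Let $1\leq i<s$, and suppose $\fq_{i-1}\subsetneq\fp_i$ has been chosen with $f\notin\fq_{i-1}$. The local domain $(R/\fq_{i-1})_{\fp_{i+1}}$ has dimension at least $2$, so it has infinitely many primes of height one, by the principal ideal theorem and prime avoidance. Only finitely many contain $f$, and any other gives a suitable $\fq_i\subsetneq\fp_{i+1}$. At the end, take $\fq_s=\fp_s$. If $R$ is Jacobson, take instead a maximal ideal that contains the non-maximal prime $\fq_{s-1}$ and omits $f$.
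\end{proof}

\subsection{Uniform filtrations}
We come to the main step, which is independent of the characteristic.

\begin{definition}
A \emph{uniform filtration} of an $R$-module $M$ is a chain $0=M_0\subseteq M_1\subseteq\cdots$ of finitely generated submodules with union $M$, for which there is a single finitely generated $R$-module $C$ such that
\[
\pd_{R_\fq}(M_{i+1}/M_i)_\fq\leq\pd_{R_\fq}C_\fq\quad\text{for all $i$ and all primes $\fq$.}
\]
\end{definition}

\begin{proposition}\label{prop:key}
Suppose $M$ has a uniform filtration, and let $\fp$ be an associated prime of $M$. There is an $f\in R\setminus\fp$ such that $\mu^{\hgt(\fq/\fp)}(\fq,M)\neq0$ for every prime $\fq\supseteq\fp$ with $f\notin\fq$.
\end{proposition}

\begin{proof}
Let $c=\hgt\fp$, and let $Z$ be the $c$-th syzygy in a resolution of $C$ by finitely generated free modules. Since $R_\fp$ is regular of dimension $c$, the module $Z_\fp$ is free. Choose $f\notin\fp$ such that $Z_f$ is free over $R_f$.

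Let $\fq\supseteq\fp$ omit $f$, so that $\pd_{R_\fq}C_\fq\leq c$. Localize $R$, $M$ and the $M_i$ at $\fq$, and put $\kappa=\kappa(\fq)$ and $d=\hgt(\fq/\fp)=\hgt\fq-c$. By the Auslander--Buchsbaum formula, every $M_{i+1}/M_i$ has depth at least $d$; that is, $\Ext^j_R(\kappa,M_{i+1}/M_i)=0$ for $j<d$. The long exact sequences show that every $M_i$ has depth at least $d$, and that all the maps
\[
\Ext^d_R(\kappa,M_i)\longrightarrow\Ext^d_R(\kappa,M_{i+1})
\]
are injective.

For large $i$ the prime $\fp$ is associated to $M_i$, so the depth of $M_i$ is at most $\dim R/\fp=d$ \cite[Proposition 1.2.13]{BH}. The depth is then exactly $d$, and $\Ext^d_R(\kappa,M_i)\neq0$. Since $R$ is noetherian, $\Ext^d_R(\kappa,-)$ commutes with direct limits. Hence $\Ext^d_R(\kappa,M)\neq0$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $M\neq0$ have a uniform filtration.
\begin{enumerate}
\item[(a)] We have $\injdim_R(M)\geq\dim\Supp_R(M)-1$. If $R$ is Jacobson, then $\injdim_R(M)\geq\dim\Supp_R(M)$.
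\item[(b)] If $R$ is Jacobson and $M$ satisfies \eqref{eq:U}, then $\injdim_R(M)=\dim\Supp_R(M)$. If this value $t$ is finite, then $\mu^t(\fp,M)=0$ for all non-maximal primes $\fp$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Consider a chain $\fp_0\subsetneq\dots\subsetneq\fp_s$ in $\Supp_R(M)$ with $s\geq1$; if there is none, there is nothing to prove. Every prime in the support contains an associated prime, so we may assume that $\fp_0$ is associated to $M$. Take $f$ as in Proposition \ref{prop:key} for $\fp_0$. Lemma \ref{lem:chain} provides a prime $\fq\supseteq\fp_0$ that omits $f$ and has $\hgt(\fq/\fp_0)\geq s-1$, or $\hgt(\fq/\fp_0)\geq s$ if $R$ is Jacobson. By the proposition, $\injdim_R(M)\geq\hgt(\fq/\fp_0)$.

(b) The equality follows from (a) and \eqref{eq:U}. If $\fp$ is not maximal, any chain in $\Supp_R(M)$ of primes contained in $\fp$ can be lengthened by a maximal ideal containing $\fp$. Thus $\dim\Supp_{R_\fp}(M_\fp)<t$, and \eqref{eq:U} gives $\mu^t(\fp,M)=0$.
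\end{proof}

\section{Injective dimension of $F_R$-finite $F_R$-modules}

It remains to exhibit uniform filtrations. In this section $R$ has characteristic $p>0$, and the filtration comes straight from the definition of $F_R$-finiteness.

\begin{proposition}\label{prop:F}
Every $F_R$-finite $F_R$-module $M$ has a uniform filtration.
\end{proposition}

\begin{proof}
Present $M$ as in \eqref{eq:limit}, and let $N_e\subseteq M$ be the image of $\iota_e$. Then $0\subseteq N_0\subseteq N_1\subseteq\cdots$ is a chain of finitely generated submodules with union $M$. Since $F$ is exact and $\theta\circ\iota_{e+1}=F(\iota_e)$, the isomorphism $\theta$ carries $N_{e+1}$ onto $F(N_e)\subseteq F(M)$. It follows that $N_{e+2}/N_{e+1}\cong F(N_{e+1}/N_e)$, and so
\[
N_{e+1}/N_e\cong F^e(N_1/N_0)\quad\text{for all }e\geq0.
\]
The functor $F$ commutes with localization and takes free resolutions to free resolutions, so it does not raise projective dimension at any prime. We may therefore take $C=N_0\oplus(N_1/N_0)$.
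\end{proof}

\begin{theorem}\label{thm:F}
If $R$ is Jacobson and $M$ is a nonzero $F_R$-finite $F_R$-module, then $\injdim_R(M)=\dim\Supp_R(M)$. If this value $t$ is finite, then $\mu^t(\fp,M)=0$ for all non-maximal primes $\fp$.
\end{theorem}

\begin{proof}
The module $M$ has a uniform filtration by Proposition \ref{prop:F} and satisfies \eqref{eq:U} by Theorem \ref{thm:LyuF}. Apply Corollary \ref{cor:key}(b).
\end{proof}

\section{Injective dimension of finitely generated $D$-modules}

In this section $k$ is a field of characteristic $0$. We filter a $D$-module by adjoining the derivatives of its generators one at a time.

\begin{proposition}\label{prop:D}
Let $R$ be $k[x_1,\dots,x_n]$ or $k[[x_1,\dots,x_n]]$. Every finitely generated $D(R,k)$-module $M$ has a uniform filtration.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Let $z_1,\dots,z_r$ generate $M$, and put $\Lambda=\mathbb N^n\times\{1,\dots,r\}$. For $\lambda=(\alpha,l)\in\Lambda$, write $z_\lambda=\partial^\alpha z_l$ and $\lambda+e_j=(\alpha+e_j,l)$, where $e_j$ is the $j$-th unit vector. Order $\Lambda$ by comparing the tuples $(|\alpha|,\alpha_1,\dots,\alpha_n,l)$ lexicographically, where $|\alpha|=\sum_j\alpha_j$. Each element has finitely many predecessors. Moreover $\lambda<\lambda+e_j$, and $\nu<\lambda$ implies $\nu+e_j<\lambda+e_j$. Set
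\[
M_{<\lambda}=\sum_{\nu<\lambda}Rz_\nu,\qquad I_\lambda=\{a\in R: az_\lambda\in M_{<\lambda}\}.
\]
Listed in order, the $M_{<\lambda}$ form a chain of finitely generated $R$-submodules that starts at $0$, has union $M$, and has successive quotients $R/I_\lambda$. It suffices to show that only finitely many distinct ideals $I_\lambda$ occur, for then we can take $C$ to be the direct sum of the distinct $R/I_\lambda$.

The Leibniz rule gives $\partial_jM_{<\lambda}\subseteq M_{<\lambda+e_j}$. Hence, for $a\in I_\lambda$,
\[
az_{\lambda+e_j}=\partial_j(az_\lambda)-\partial_j(a)z_\lambda\in M_{<\lambda+e_j},
\]
which shows that $I_\lambda\subseteq I_{\lambda+e_j}$. Suppose that some infinite sequence of indices $(\alpha,l)$ had pairwise distinct ideals. Every infinite sequence in $\mathbb N$ has an infinite nondecreasing subsequence. Passing to subsequences, we could thus assume that $l$ is constant and each coordinate of $\alpha$ is nondecreasing. The ideals would then form an infinite strictly ascending chain, which is impossible since $R$ is noetherian.
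\end{proof}

\begin{theorem}\label{thm:D}
Let $R=k[x_1,\dots,x_n]$, let $M$ be a nonzero finitely generated $D(R,k)$-module, and let $t=\dim\Supp_R(M)$. Then $\injdim_R(M)=t$, and $\mu^t(\fp,M)=0$ for all non-maximal primes $\fp$.
\end{theorem}

\begin{proof}
The ring $R$ is Jacobson. The module $M$ has a uniform filtration by Proposition \ref{prop:D} and satisfies \eqref{eq:U} by Corollary \ref{cor:upperD}. Apply Corollary \ref{cor:key}(b).
\end{proof}

\begin{remark}
Let $M\neq0$ be an $F_R$-finite $F_R$-module over any noetherian regular ring $R$ of characteristic $p$, or a finitely generated $D(R,k)$-module over $R=k[[x_1,\dots,x_n]]$. Corollary \ref{cor:key}(a) applies to $M$ by Propositions \ref{prop:F} and \ref{prop:D}. Together with Theorems \ref{thm:LyuF} and \ref{thm:LyuD}, it gives
\[
\dim\Supp_R(M)-1\leq\injdim_R(M)\leq\dim\Supp_R(M).
\]
This recovers the main theorem of \cite{SZ}, again with finite generation in place of holonomicity. The smaller value is attained by the fraction field of a power series ring in one variable, so the Jacobson hypothesis cannot be dropped from Theorem \ref{thm:main}.
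\end{remark}

\end{document}
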